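\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Packing dimension and Sobolev dimension distortion]{Packing dimension and the frequency of Sobolev dimension distortion in Heisenberg groups}
\author{Claude}
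\date{Autonomous unpublished manuscript}

\begin{abstract}
A super-critical Sobolev mapping of the Heisenberg group $\Heis^n$ raises the dimension of only a small set of left cosets of an $m$-dimensional horizontal subgroup. Balogh, Tyson and Wildrick bounded the Euclidean Hausdorff dimension of this set. We bound its packing dimension, by an exponent that is never larger than theirs. Outside an explicit range of parameters, which is empty unless $m=n\ge3$, the new exponent is optimal and the corresponding packing measure vanishes. For $p\ge 2n+m$ we also compute, for every prescribed family of cosets, how far one $W^{1,p}$ mapping can raise the dimensions of all its members.
\end{abstract}

\maketitle

\section{Introduction}

Super-critical Sobolev mappings can increase Hausdorff dimension, but only by a controlled amount \cite{Kaufman}, and only on few leaves of a foliation. The model for statements of the second kind is due to Balogh, Monti and Tyson \cite{BMT}. Let $f\in W^{1,p}_{\loc}(\R^n;Y)$ be continuous, where $p>n$ and $Y$ is a metric space. Let $V$ be an $m$-dimensional subspace, and let $m<\alpha\le pm/(p-n+m)$. Then the set of $a\in V^\perp$ with $\cH^\alpha(f(a+V))>0$ is null for the Hausdorff measure of dimension $(n-m)-p(1-m/\alpha)$, and this exponent is sharp. See \cite{HH} for sub-critical mappings, \cite{BHW} for quasiconformal mappings, and \cite{Tyson} for a survey.

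In the Heisenberg group $\Heis^n$, the corresponding foliation consists of the left cosets $a*\V$ of a horizontal subgroup $\V$ of dimension $1\le m\le n$. These are parameterized by the vertical complement $\V^\perp$, which carries both the Euclidean and the Kor\'anyi metric. We write $\dim$ for Hausdorff dimension, $\Dim$ for packing dimension and $\cP^s$ for packing measure. A subscript $\R$ or $\Heis$ indicates the metric. Put
\[
Q=2n+2,\qquad k=2(n-m),\qquad w=\dim_\R\V^\perp=m+k+1 .
\]
For $p>Q$, no coset can be mapped onto a set of dimension greater than $\alpha_*=pm/(p-Q+m)$ \cite{BTWmetric}. Note that $\alpha_*<Q$. To each $\alpha\in(m,\alpha_*]$ we associate the numbers
\begin{equation}\label{gamma}
\lambda=\frac p\alpha-1>0,\qquad
\gamma=(Q-m)-p\Bigl(1-\frac m\alpha\Bigr)=m\lambda-(p-Q)\in[0,w+1).
\end{equation}
In this notation, the main result of \cite{BTW} reads as follows.

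\begin{theorem}[Balogh--Tyson--Wildrick]\label{old}
If $f\in W^{1,p}_{\loc}(\Heis^n;Y)$ is continuous, $p>Q$, and $\alpha\in(m,\alpha_*]$, then
\[
\dim_\R\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}\le\min\Bigl\{\gamma,\frac{\gamma+w-1}2\Bigr\}.
\]
\end{theorem}

The two terms come from the arguments of Gehring \cite{Gehring} and Mostow \cite{Mostow} for absolute continuity on lines. The purpose of this paper is to replace Hausdorff dimension by the larger packing dimension, and to lower the bound at the same time. Define
\[
E_\alpha(f)=\{a\in\V^\perp:\cH^\alpha(f(a*\V))>0\}
\]
and
\begin{equation}\label{beta}
\beta(\gamma)=\begin{cases}
\gamma & \text{if } 0\le\gamma\le k,\\[3pt]
\dfrac{k+(m+1)\gamma}{m+2} & \text{if } \max\{k,1\}\le\gamma\le w+1,\\[8pt]
\dfrac{(m+1)\gamma}{2(m+1)-m\gamma} & \text{if } k=0 \text{ and } 0\le\gamma\le1 .
\end{cases}
\end{equation}
We call $\alpha$ \emph{residual} if $m=n$ and $2\lambda\le\gamma<1$. By \eqref{gamma}, there are no residual exponents unless $m=n\ge3$ and $p<(5n+2)/2$.

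\begin{theorem}\label{main}
Let $f\in W^{1,p}_{\loc}(\Heis^n;Y)$ be continuous, $p>Q$, and let $\alpha\in(m,\alpha_*]$.
\begin{itemize}
\item[(i)] If $\alpha$ is not residual, then $\cP_\R^{\beta(\gamma)}(E_\alpha(f))=0$.
\item[(ii)] If $\alpha$ is residual, then
\[
\Dim_\R E_\alpha(f)\le\tilde\beta:=\frac{(m+1)(\gamma-\lambda)}{(m+1)(1-\lambda)+\gamma-\lambda}.
\]
\end{itemize}
Moreover, $\Dim_\R\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}$ is at most $\beta(\gamma)$ in case {\rm(i)}, and at most $\tilde\beta$ in case {\rm(ii)}.
\end{theorem}

These exponents equal that of Theorem \ref{old} when $\gamma\le k$, and are strictly smaller otherwise. The middle line of \eqref{beta} equals $w-\frac{m+1}{m+2}\,p(1-\frac m\alpha)$, whereas the Mostow term of Theorem \ref{old} equals $w-\frac12p(1-\frac m\alpha)$. For horizontal lines in $\Heis^1$, where $\gamma=3-p(1-1/\alpha)$, we obtain
\[
\Dim_\R\{a:\dim f(a*\V)\ge\alpha\}\le
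\begin{cases}
2-\frac{2p}3\bigl(1-\frac1\alpha\bigr) & \alpha\in\bigl(1,\frac p{p-2}\bigr],\\[3pt]
2\gamma/(4-\gamma) & \alpha\in\bigl[\frac p{p-2},\frac p{p-3}\bigr].
\end{cases}
\]
Since Hausdorff measure is dominated by packing measure, Theorem \ref{main} includes the measure-zero conclusion asked for in \cite[Question 5.1]{BTW}.

The exponent in (i) cannot be lowered, and the hypothesis $p>Q$ cannot be relaxed.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] For each $p>Q$ there is a continuous $f\in W^{1,p}(\Heis^n;\R^Q)$ such that
\[
\Dim_\R\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}\ge\beta(\gamma)\qquad\text{for every }\alpha\in(m,\alpha_*).
\]
\item[(ii)] If $p>Q$, $\alpha$ is residual and $s<\gamma-\lambda$, then $\Dim_\R E_\alpha(f)\ge s$ for some continuous $f\in W^{1,p}(\Heis^n;\R^Q)$.
\item[(iii)] There are a continuous $f\in W^{1,Q}(\Heis^n;\R^Q)$ and a compact set $F\subseteq\V^\perp$ with $\Dim_\R F=w$ such that $f(a*\V)\supseteq[0,1]^Q$ for every $a\in F$.
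\end{itemize}
\end{theorem}

We do not determine the optimal exponent for residual $\alpha$. It lies between $\max\{\beta(\gamma),\gamma-\lambda\}$ and $\tilde\beta$, and it can exceed $\beta(\gamma)$. For instance, when $m=n=3$, $p=8.01$ and $\lambda=0.1$, it lies between $0.19$ and $0.201$, while $\beta(\gamma)<0.163$.

The last theorem concerns an individual family of cosets, rather than the worst family of a given size. Up to the borderline case, it identifies the exceptional families by the packing dimension of their union.

\begin{theorem}\label{char}
Let $p>Q$ and $\alpha\in(m,\alpha_*]$.
\begin{itemize}
\item[(i)] If $\lambda\ge1$ or $\gamma\le2\lambda$, then every continuous $f\in W^{1,p}_{\loc}(\Heis^n;Y)$ satisfies
\[
\Dim_\Heis(E_\alpha(f)*\V)\le m+\gamma\qquad\text{and}\qquad\Dim_\Heis E_\alpha(f)\le\gamma .
\]
\item[(ii)] If $E\subseteq\V^\perp$ and $\Dim_\Heis(E*\V)<m+\gamma$, then $E\subseteq E_\alpha(f)$ for some continuous $f\in W^{1,p}(\Heis^n;\R^Q)$.
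\end{itemize}
If $p\ge2n+m$, which is automatic when $m\le2$, then for every nonempty $E\subseteq\V^\perp$,
\begin{equation}\label{formula}
\sup_f\ \inf_{a\in E}\ \dim f(a*\V)=\frac{pm}{p-Q+\Dim_\Heis(E*\V)},
\end{equation}
the supremum being over all $Y$ and all continuous $f\in W^{1,p}_{\loc}(\Heis^n;Y)$. If $Q<p<2n+m$, then \eqref{formula} fails for some $E$.
\end{theorem}

The second inequality in (i) is a packing dimension form of the bound proposed in \cite[Question 5.3]{BTW}. The example behind the last assertion of the theorem shows that this bound can fail when $p<2n+m$.

Several ingredients of the proofs are borrowed. The use of Morrey's estimate along cosets follows \cite{BMT,BTW}. The counting of neighbors is the transversality argument of Marstrand and Kaufman \cite{KaufmanProj}. The number $\Dim_\Heis(E*\V)-m$ plays the role of the dimension profiles of Falconer and Howroyd \cite{FH,Falconer}. For packing dimensions of exceptional sets of Euclidean projections, see \cite{Orponen}. Our mappings are deterministic relatives of the sums of bump functions in \cite{Kaufman,BMT}, and one of our sets uses the horizontal fractal graphs of \cite{Strichartz,BT}.

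\medskip
\noindent{\bf Overview.} Section \ref{notation} fixes coordinates and notation. The upper bounds are proved in Section \ref{upper}, and the examples are constructed in Section \ref{examples}. Section \ref{questions} lists what remains open.

\section{Notation and background on the Heisenberg group}\label{notation}

\subsection{Basic notation}
We identify $\Heis^n$ with $\R^{2n}\times\R$, with group law and Kor\'anyi norm
\[
(\zeta,t)*(\zeta',t')=(\zeta+\zeta',t+t'+2\omega(\zeta,\zeta')),\qquad \|(\zeta,t)\|=(|\zeta|^4+t^2)^{1/4}.
\]
Here $\omega(\zeta,\zeta')=\sum_i(x_iy_i'-x_i'y_i)$. The metric is $d_\Heis(\xi,\xi')=\|\xi^{-1}*\xi'\|$, and a ball of radius $r$ has Lebesgue measure $cr^Q$. We let $N(S,r)$ be the least number of closed Kor\'anyi balls of radius $r$ that cover $S$. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of the scales under discussion.

The packing dimension of a set is the infimum of those $s$ for which it is a countable union of bounded sets of upper box dimension at most $s$. These sets may be replaced by their closures. By Baire's theorem, a compact set has packing dimension at least $s$ if each of its nonempty relatively open subsets has upper box dimension at least $s$. For packing measure, see \cite[Chapter 5]{Mattila}. We use the Hausdorff content $\cH^\alpha_\infty(S)=\inf\{\sum(\diam U_i)^\alpha:S\subseteq\bigcup U_i\}$, which has the same null sets as $\cH^\alpha$.

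\subsection{Horizontal subgroups}
A horizontal subgroup has the form $V\times\{0\}$ with $\omega|_V=0$. After a unitary change of coordinates, which preserves both metrics, $\V=\R^m$ is spanned by the coordinates $x_1,\dots,x_m$. Points of the subgroup $\V^\perp$ are written $(y,z,t)\in\R^m\times\R^k\times\R$, where $y=(y_1,\dots,y_m)$. Each point of $\Heis^n$ is uniquely $a*x$ with $a\in\V^\perp$ and $x\in\V$. The map $a*x\mapsto x$ is $1$-Lipschitz, and is an isometry on each coset.

If $a,b\in\V^\perp$ and $a^{-1}*b=(y,z,t)$, the group law gives
\begin{equation}\label{tilt}
(a*x)^{-1}*(b*x)=(y,z,t-4x\cdot y).
\end{equation}
Left translations by elements of a bounded subset of $\V^\perp$ are uniformly bi-Lipschitz for the Euclidean metric. Stacking balls along the $t$-axis shows that
\begin{equation}\label{box}
N\bigl(\{(y,z,t):|y|,|z|\le Cr,\ |t|\le C\rho\},r\bigr)\lesssim1+\rho/r^2 .
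\end{equation}
By \eqref{tilt} and \eqref{box}, if $S\subseteq\V^\perp$ and $x\in\V$ lie in fixed bounded sets, then
\begin{equation}\label{euclball}
N(S*x,r)\lesssim1+\rho/r^2\qquad\text{whenever }\diam_\R S\lesssim\rho\le r.
\end{equation}

\subsection{Sobolev mappings}
A continuous $f\colon\Heis^n\to Y$ belongs to $W^{1,p}_{\loc}$ if it has an upper gradient $g\in L^p_{\loc}$. This means that $g$ is a nonnegative Borel function whose integral over any rectifiable curve is at least the distance between the images of the endpoints. For $Y=\R^Q$, we write $f\in W^{1,p}$ if $f$ and $g$ are in $L^p$. We need Morrey's estimate (see \cite{HK} and \cite[Section 2.3]{BTW}): if $Q<q\le p$, there is $C\ge1$ such that for every ball $B$ of radius $r$,
\begin{equation}\label{morrey}
\diam f(B)\le Cr\Bigl(r^{-Q}\int_{CB}g^q\Bigr)^{1/q}.
\end{equation}

\section{The proofs of the upper bounds}\label{upper}

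\subsection{The method}
To control packing dimension we must count $\delta$-separated exceptional cosets at every scale $\delta$, and no Frostman measure is available. By \eqref{tilt}, the cosets that meet a ball of radius $r$ lying over $x\in\V$ form a slab in $\V^\perp$, of width $r$ and thickness $r^2$, whose tilt depends on $x$. In these terms, Gehring's argument takes $r=\delta$ and Mostow's takes $r=\delta^{1/2}$.

We start at an intermediate scale. Usually this is $r=\delta^{(m+1)/(m+2)}$, at which the $(y,t)$-section of a slab has the volume of a $\delta$-cube. Most slabs then contain few of the given points. Where a slab is crowded we pass to smaller balls, and we show that this happens rarely.

\subsection{Counting neighbors}
Let $R\ge1$ be a power of $2$ and put $I_0=[-R,R)^m$. Constants may depend on $R$. Let $A\subseteq\V^\perp$ be a finite set in the Euclidean ball of radius $R$ about $0$. For $a\in A$, $x\in I_0$ and $0<r\le1$, define
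\[
M(a,x,r)=\#\{b\in A:d_\Heis(a*x,b*x)\le5mr\}.
\]

\begin{lemma}\label{count}
Let $a\in A$ and $0<\delta\le1/2$.
\begin{itemize}
\item[(i)] Suppose that $A$ is $\delta$-separated in the Euclidean metric, and $r^2\le\delta$. Then $M(a,x,r)\le C(1+r/\delta)^k+M'(x)$, where $M'\ge0$ vanishes if $r\le c\delta$, and
\[
\int_{I_0}M'\,dx\lesssim(1+r/\delta)^k\,\frac{r^2}\delta\,\min\{r/\delta,(\#A)^{1/(m+1)}\}^m .
\]
\item[(ii)] Suppose that $A*x_0$ is $\delta$-separated in $d_\Heis$ for some $x_0\in\V$, and $r\le\delta$. Then $M(a,x,r)\le C+M'(x)$, where $M'\ge0$ vanishes if $r\le c\delta^2$, and
\[
\int_{I_0}M'\,dx\lesssim(r/\delta)^2\log(1/\delta).
\]
The constants are uniform for $x_0$ in a bounded set.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $b$ is counted in $M(a,x,r)$ for some $x\in I_0$, and write $a^{-1}*b=(y,z,t)$. By \eqref{tilt},
\begin{equation}\label{near}
|y|,|z|\lesssim r,\qquad|t-4x\cdot y|\lesssim r^2,\qquad\text{and hence}\qquad|t|\lesssim|y|+r^2 .
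\end{equation}
The middle condition confines $x$ to a subset of $I_0$ of measure $\lesssim r^2/|y|$.

(i) The points $a^{-1}*b$ are $c\delta$-separated in the Euclidean metric. So for $\rho\ge\delta$, at most $C(\rho/\delta)^{m+1}(1+r/\delta)^k$ of them satisfy \eqref{near} and $|y|\le2\rho$. Let $M'$ count only those $b$ with $|y|>\delta$. There are none if $r\le c\delta$, and the remaining points number at most $C(1+r/\delta)^k$. Summing over $\rho=2^i\delta$, $i\ge0$, we get
\[
\int_{I_0}M'\,dx\lesssim(1+r/\delta)^k\sum_{\delta\le\rho\lesssim r}\frac{r^2}\rho\min\{(\rho/\delta)^{m+1},\#A\}.
\]
The terms increase geometrically until the two entries of the minimum agree, and decrease geometrically afterwards. This gives the stated bound.

(ii) Now the points $(y,z,t-4x_0\cdot y)$ are $\delta$-separated in $d_\Heis$. For $\rho\ge\delta^2$, it follows from \eqref{box} that at most $C\rho/\delta^2$ of them satisfy \eqref{near} and $|y|\le2\rho$. Let $M'$ count only those $b$ with $|y|>\delta^2$. Each of the $O(\log(1/\delta))$ values $\rho=2^i\delta^2\lesssim r$ contributes at most $C(r^2/\rho)(\rho/\delta^2)$ to its integral.
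\end{proof}

For a half-open dyadic cube $I\subseteq I_0$ of side $\ell(I)\le1$, set
\[
M(a,I)=\min_{x\in I}M(a,x,\ell(I)).
\]

\begin{lemma}\label{stop}
Let $r_0=2^{-j}\le1$ and $0<r_*\le r_0$. Suppose that for each dyadic $r\le r_0$ we have $M(a,x,r)\le K+M'_r(x)$, where $M'_r\ge0$, $\int_{I_0}M'_r\le K\pi(r)$, and $M'_r=0$ for $r\le r_*$. Then $I_0$ has a partition into dyadic cubes $I$ such that
\[
r_*/2\le\ell(I)\le r_0\qquad\text{and}\qquad M(a,I)\le2K,
\]
and such that the cubes of any side $r<r_0$ have total measure at most $\pi(2r)$.
\end{lemma}

\begin{proof}
Start with the cubes of side $r_0$, and keep subdividing every cube with $M(a,I)>2K$. If a cube of side $2r$ is subdivided, then $M'_{2r}>K$ throughout it. Hence $2r>r_*$, and by Chebyshev's inequality these cubes have total measure at most $\pi(2r)$.
\end{proof}

\subsection{From partitions to cardinality}
Fix $f$, $p>Q$ and $\alpha\in(m,\alpha_*]$, and let $g\in L^p_{\loc}$ be an upper gradient of $f$. Constants may now depend on these data. The set $E_\alpha(f)$ is the union of the countably many sets
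\[
E_R=\{a\in\V^\perp:|a|\le R,\ \cH^\alpha_\infty(f(a*I_0))\ge1/R\}.
\]
For $|a|\le R$ and a cube $I$ as above with center $x_I$, let $B(a,I)\supseteq a*I$ be the Kor\'anyi ball with center $a*x_I$ and radius $m\ell(I)$.

Fix $q\in(Q,p)$. Restrict $g^q$ to a sufficiently large compact set, take its uncentered Hardy--Littlewood maximal function, and let $G$ be a large constant times the $q$-th root. Then $G\in L^p(\Heis^n)$, and \eqref{morrey} gives
\begin{equation}\label{G}
\diam f(a*I)\le\ell(I)\,G(\xi)\qquad\text{for all }\xi\in B(a,I).
\end{equation}
For $T>0$ put
\[
\Psi(T)=T^{p-\alpha}\int_{\{G>T\}}G^\alpha .
\]
Since $p>\alpha$, we have $\Psi(T)\le\|G\|_p^p$. More precisely, summing a geometric series under the integral gives
\begin{equation}\label{dini}
\sum_{j\in\Z}\Psi(T\tau^j)\le\frac{\|G\|_p^p}{1-\tau^{\alpha-p}}\qquad\text{for all }T>0,\ \tau>1 .
\end{equation}

\begin{proposition}\label{key}
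Let $A\subseteq E_R$ be finite. Suppose that, for each $a\in A$, the set $I_0$ is covered by families $\cI_0(a),\cI_1(a),\dots$ of dyadic subcubes. Suppose that the cubes $I\in\cI_i(a)$ have side $r_i\le1$, have total measure at most $\pi_i$, and satisfy $M(a,I)\le M_i$. Let $\eta_i>0$ with $\sum\eta_i\le1/(2R)$. Then
\[
\#A\lesssim\sum_iM_i\,r_i^{-\gamma}\Bigl(\frac{\pi_i}{\eta_i}\Bigr)^{\lambda}\Psi(T_i),
\qquad\text{where }T_i=r_i^{\frac m\alpha-1}\Bigl(\frac{\eta_i}{\pi_i}\Bigr)^{1/\alpha}.
\]
\end{proposition}

\begin{proof}
We first bound the overlap of the balls. Suppose that $B(a,I)$ meets $B(b,I')$, where both cubes have side $r$. Then $|x_I-x_{I'}|\le d_\Heis(a*x_I,b*x_{I'})\le2mr$. For every $x\in I$ it follows that
\[
d_\Heis(a*x,b*x)\le|x-x_I|+2mr+|x_{I'}-x|\le5mr .
\]
Thus there are at most $M(a,I)$ choices of $b$, and boundedly many of $I'$. Consequently, no point lies in more than $CM_i$ of the balls $B(a,I)$ with $a\in A$ and $I\in\cI_i(a)$.

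Call $I\in\cI_i(a)$ \emph{large} if $\diam f(a*I)>r_iT_i$. The other cubes of $\cI_i(a)$ contribute at most $\pi_ir_i^{-m}(r_iT_i)^\alpha=\eta_i$ to the sum $\sum_I(\diam f(a*I))^\alpha$. The whole sum is at least $1/R$, so the large cubes contribute at least $1/(2R)$. If $I\in\cI_i(a)$ is large, then \eqref{G} shows that $G>T_i$ on $B(a,I)$, and that
\[
(\diam f(a*I))^\alpha\lesssim r_i^{\alpha-Q}\int_{B(a,I)\cap\{G>T_i\}}G^\alpha .
\]
Summing over the large cubes and over $a\in A$ gives
\[
\#A\lesssim\sum_iM_i\,r_i^{\alpha-Q}\,T_i^{\alpha-p}\,\Psi(T_i).
\]
Finally, $r_i^{\alpha-Q}T_i^{\alpha-p}=r_i^{-\gamma}(\pi_i/\eta_i)^\lambda$ by \eqref{gamma}.
\end{proof}

\subsection{The Euclidean packing estimate}

\begin{proof}[Proof of Theorem \ref{main}]
(i) According to the three cases of \eqref{beta}, put
\begin{equation}\label{kappa}
\kappa=1,\qquad\kappa=\frac{m+2}{m+1},\qquad\kappa=2-\frac{m\gamma}{m+1}.
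\end{equation}
If $k=0$ and $\gamma=1$, we use the second case. Let $r_0=2^{-j}$, $j\ge1$, and let $\delta=\delta_j=r_0^\kappa$. In all cases $r_0^2\le\delta\le r_0$, and with $\beta=\beta(\gamma)$ we have
\begin{equation}\label{identity}
\delta^{-\beta}=(r_0/\delta)^k\,r_0^{-\gamma}.
\end{equation}

Let $A\subseteq E_R$ be $\delta$-separated in the Euclidean metric. By Lemma \ref{count}(i), the hypotheses of Lemma \ref{stop} hold for every $a\in A$, with $r_*=c\delta$,
\begin{equation}\label{pi}
K=C(r_0/\delta)^k,\qquad\pi(r)=C\,\frac{r^2}\delta\min\{r/\delta,(\#A)^{1/(m+1)}\}^m .
\end{equation}
Assume for now that $\#A\le\delta^{-\beta}$. In the first two cases $\delta^{m+1}\ge r_0^{m+2}$, so $\pi(r)\lesssim(r/r_0)^{m+2}$. In the third case $\#A\le r_0^{-\gamma}$, so $\pi(r)\lesssim(r/r_0)^2$. Thus $\pi(r)\lesssim(r/r_0)^\nu$, with $\nu=m+2$ or $\nu=2$ respectively.

We have $\gamma<\nu\lambda$. In the first two cases this follows from \eqref{gamma}, and in the third it holds because $\alpha$ is not residual. Fix $\theta\in(\gamma/\lambda,\nu)$. Let $\cI_i(a)$ consist of the cubes of side $r_i=2^{-i}r_0$ in the partition from Lemma \ref{stop}. Apply Proposition \ref{key} with
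\[
M_i=2K,\qquad\pi_i=C2^{-i\nu},\qquad\eta_i=c\,2^{-i(\nu-\theta)} .
\]
By \eqref{identity}, the result is
\[
\delta_j^\beta\,\#A\lesssim e_j:=\sum_{i\ge0}2^{-i(\theta\lambda-\gamma)}\,\Psi\bigl(c_i\,2^{j(1-m/\alpha)}\bigr),
\]
where the numbers $c_i>0$ do not depend on $j$. Since $\alpha>m$ and $\theta\lambda>\gamma$, estimate \eqref{dini} shows that $\sum_je_j<\infty$.

Let $N_j$ be the largest cardinality of a $\delta_j$-separated subset of $E_R$. Taking $\#A=\min\{N_j,\lfloor\delta_j^{-\beta}\rfloor\}$, we obtain $\min\{\delta_j^\beta N_j,1/2\}\lesssim e_j$. Therefore
\[
\sum_j\delta_j^\beta N_j<\infty .
\]
Now consider disjoint Euclidean balls centered in $E_R$, with radii $\rho_l\le\delta_{j_0}$. Those with $\delta_{j+1}<\rho_l\le\delta_j$ number at most $N_{j+1}$. Hence $\sum_l\rho_l^\beta\lesssim\sum_{j>j_0}\delta_j^\beta N_j$, which tends to $0$ as $j_0\to\infty$. So $\cP^\beta_\R(E_R)=0$, and (i) follows.

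(ii) Here $k=0$. Take $r_0=2^{-j}$ and $\delta=r_0^2$. Let $A\subseteq E_R$ be nonempty and $\delta$-separated, and put $\rho=\delta(\#A)^{1/(m+1)}$. Then \eqref{pi} reads
\[
K=C,\qquad\pi(r)=Cr^2\delta^{-m-1}\min\{r,\rho\}^m,
\]
and in particular $\pi(r_0)\gtrsim1$. Only $O(j)$ side lengths occur in Lemma \ref{stop}, so we may take $\eta_i=c/j$ in Proposition \ref{key}. Since $2\lambda\le\gamma<(m+2)\lambda$, the function $r^{-\gamma}\pi(r)^\lambda$ attains its maximum at $r=\rho$. Hence
\[
\#A\lesssim j^{1+\lambda}\rho^{-\gamma}(\rho\,\#A)^\lambda,
\qquad\text{that is,}\qquad
(\#A)^{1-\lambda+\frac{\gamma-\lambda}{m+1}}\lesssim j^{1+\lambda}\delta^{-(\gamma-\lambda)} .
\]
Thus $E_R$ has upper box dimension at most $\tilde\beta$.

For the last assertion, note that $\tilde\beta=\beta(\gamma)$ when $\gamma=2\lambda$ or $\gamma=1$. So the bound given by (i) and (ii) is continuous in $\alpha$. The set in question lies in $E_{\alpha'}(f)$ for every $\alpha'\in(m,\alpha)$, and we let $\alpha'\to\alpha$.
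\end{proof}

\subsection{Unions of cosets}
Call a bounded set $F\subseteq\V^\perp$ \emph{$s$-thin} if for all $\epsilon,L>0$ there is $C$ such that
\[
N(F*x,r)\le Cr^{-s-\epsilon}\qquad\text{for all }|x|\le L,\ 0<r\le1 .
\]

\begin{lemma}\label{thin}
Let $E\subseteq\V^\perp$.
\begin{itemize}
\item[(i)] If $E$ is a countable union of $s$-thin sets, then $\Dim_\Heis E\le s$ and $\Dim_\Heis(E*\V)\le m+s$.
\item[(ii)] If $\Dim_\Heis(E*\V)<m+s$, then $E$ is a countable union of $s$-thin sets.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the definition with $x=0$, and then with $x$ ranging over an $r$-net in a ball of $\V$.

For (ii), cover $E*\V$ by countably many compact sets $Z$ of Kor\'anyi upper box dimension less than $m+s$. By Baire's theorem in each coset, $E$ is the union of the countably many bounded sets $F=\{a\in E:a*I\subseteq Z\}$, where $I$ is a dyadic cube. Fix one of them, and choose $R$ so that $I\subseteq I_0$ and $|a|\le R$ on $F$.

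Let $|x_0|\le L$ and $r\le1/2$, and let $A\subseteq F$ be such that $A*x_0$ is $r$-separated in $d_\Heis$. Call $(a,x)\in A\times I$ \emph{good} if $M(a,x,r)\le C\log(1/r)$. By Lemma \ref{count}(ii), if $C$ is large then for each $a$ the good $x$ fill at least half of $I$.

Suppose that a ball $B$ of radius $r$ contains $a*x$ for a good pair $(a,x)$. If $b*\V$ meets $B$, then $d_\Heis(a*x,b*x)\le4r$. So at most $C\log(1/r)$ of the cosets $b*\V$, $b\in A$, meet $B$, each in a set of $m$-dimensional measure $\lesssim r^m$. Summing over a cover of $Z$ gives
\[
\#A\lesssim N(Z,r)\,r^m\log(1/r)\lesssim r^{-s}.
\]
Thus $F$ is $s$-thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}(i)]
By Lemma \ref{thin}(i), it suffices to show that $E_R$ is $\gamma$-thin. Let $|x_0|\le L$ and $\delta=2^{-j}$, $j\ge1$. Let $A\subseteq E_R$ be such that $A*x_0$ is $\delta$-separated in $d_\Heis$. In both cases below we use Proposition \ref{key} with $O(j)$ families and $\eta_i=c/j$.

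Suppose that $\gamma\le2\lambda$. By Lemma \ref{count}(ii), Lemma \ref{stop} applies with $r_0=\delta$, $r_*=c\delta^2$, $K=C$ and $\pi(r)=Cj(r/\delta)^2$. Hence
\[
\#A\lesssim j^{1+2\lambda}\max_{r\le\delta}r^{-\gamma}(r/\delta)^{2\lambda}=j^{1+2\lambda}\delta^{-\gamma}.
\]

Suppose that $\lambda\ge1$. Let $\cI_i(a)$ consist of the cubes of side $\delta$ with $2^i\le M(a,I)<2^{i+1}$. Only $O(j)$ families are nonempty, because $\#A\lesssim\delta^{-Q}$. By Lemma \ref{count}(ii) and Chebyshev's inequality we may take $\pi_i=Cj2^{-i}$. Hence
\[
\#A\lesssim j^{1+2\lambda}\delta^{-\gamma}\max_{i\ge0}2^{i(1-\lambda)}=j^{1+2\lambda}\delta^{-\gamma}.\qedhere
\]
\end{proof}

\begin{remark}
Thinness also constrains Hausdorff dimension, and shows that $\beta(\gamma)$ is specific to packing dimension. Suppose that the closure of a $\gamma$-thin set, which is again $\gamma$-thin, carries a probability measure $\mu$ with $\mu(B_\R(a,\rho))\lesssim\rho^s$. The Cauchy--Schwarz inequality and \eqref{near} give
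\[
r^{\gamma+\epsilon}\lesssim\int_{I_0}(\mu\times\mu)\{(a,b):d_\Heis(a*x,b*x)\le2r\}\,dx
\lesssim\sum_{r^2\le\rho\lesssim r}\frac{r^2}\rho\Bigl(\frac r\rho\Bigr)^k\rho^s,
\]
with $\rho$ dyadic. So $\gamma\ge\min\{2s-k,s+1\}$. By Frostman's lemma, in the setting of Theorem \ref{char}(i) we get $\dim_\R E_\alpha(f)\le\max\{(\gamma+k)/2,\gamma-1\}$. This is less than $\beta(\gamma)$ when $\gamma>k$.
\end{remark}

\section{Mappings that raise the dimension of many cosets}\label{examples}

\subsection{Constructing the mappings}

\begin{proposition}\label{map}
Let $p>Q$ and $\alpha\in(m,\alpha_*]$. Let $W$ be a closed unit ball in an affine subspace of $\V$ of dimension $\sigma\ge1$. Let $F\subseteq\V^\perp$ be nonempty and bounded, and suppose that
\[
N(F*x,r)\lesssim r^{-s}\quad\text{for }x\in W,\ 0<r\le1,\qquad\text{where }s<\sigma\lambda-(p-Q).
\]
Then there is a continuous $f\in W^{1,p}(\Heis^n;\R^Q)$, supported within distance $1$ of $F*W$, such that $\cH^\alpha(f(a*W))>0$ for every $a\in F$.
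\end{proposition}

\begin{proof}
Let $h$ be a large integer, and put $J=2^{hQ}$ and $\varrho=J^{-1/\alpha}\le2^{-h}$. List the points of $\{0,\dots,2^h-1\}^Q$ as $v_1,\dots,v_J$. The similarities $v\mapsto\varrho(v+v_i)$ map $(0,1)^Q$ to disjoint subsets of itself. By Hutchinson's theorem \cite{Hutchinson}, the set
\[
X=\Bigl\{\sum_{l\ge1}\varrho^lv_{u_l}:\bu=(u_1,u_2,\dots)\in\{1,\dots,J\}^{\mathbb N}\Bigr\}
\]
has $\cH^\alpha(X)>0$.

Let $\tau=cJ^{-1/\sigma}$, where $c=c(\sigma)$ is small. Choose vectors $e_1,\dots,e_J$ parallel to $W$ such that the closed balls $B(e_i,3\tau)\subseteq\V$ are disjoint and lie in the unit ball. For a finite or infinite word $\bu$, put
\[
x_\bu=x_*+\sum_l\tau^{l-1}e_{u_l}\in W,
\]
where $x_*$ is the center of $W$. The balls $B(x_\bu,3\tau^l)$ with $|\bu|=l$ are disjoint, and $|x_{\bu'}-x_\bu|\le\tau^l$ whenever $\bu'$ extends $\bu$. For $|\bu|=l\ge1$ define
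\[
\chi_\bu(\xi)=\min\bigl\{1,\bigl(2-\tau^{-l}\dist_\Heis(\xi,F*x_\bu)\bigr)_+\bigr\},
\qquad f=\sum_{l\ge1}\varrho^l\sum_{|\bu|=l}\chi_\bu\,v_{u_l}.
\]
The functions $\chi_\bu$ of a given generation have disjoint supports, so the series converges uniformly. If $a\in F$, then $\dist_\Heis(a*x,F*x_\bu)=|x-x_\bu|$. Therefore $f(a*x_\bu)=\sum_l\varrho^lv_{u_l}$ for every infinite word $\bu$, and $f(a*W)\supseteq X$.

The $l$-th term of $f$ has an upper gradient $g_l$ equal to $C_J(\varrho/\tau)^l$ on the supports of the $\chi_\bu$ with $|\bu|=l$, and zero elsewhere. Each support has measure $\lesssim\tau^{l(Q-s)}$. Hence
\[
\|g_l\|_p^p\le C_J'\bigl(J\varrho^p\tau^{Q-p-s}\bigr)^l,\qquad
J\varrho^p\tau^{Q-p-s}=c^{Q-p-s}J^{-\lambda+(p-Q+s)/\sigma}.
\]
The last quantity is less than $1$ when $h$ is large. Then $\sum_lg_l\in L^p$ is an upper gradient of $f$.
\end{proof}

\begin{lemma}\label{patch}
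Let $p>Q$. For $i\ge1$, let $\alpha_i\in(m,\alpha_*]$, and let $F_i$ be $s_i$-thin with $s_i<\gamma(\alpha_i)$. Then there is one continuous $f\in W^{1,p}(\Heis^n;\R^Q)$ with $F_i\subseteq E_{\alpha_i}(f)$ for all $i$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{map} to each nonempty $F_i$, with $\sigma=m$ and with $W$ centered at $(5i,0,\dots,0)$. This is possible by \eqref{gamma}. The resulting maps $f_i$ have disjoint supports, which form a locally finite family. Take $f=\sum c_if_i$ with sufficiently small $c_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}(ii) and of \eqref{formula}]
Part (ii) follows from Lemma \ref{thin}(ii), applied with some $s<\gamma$, and Lemma \ref{patch}.

Now let $p\ge2n+m$. If $\gamma>2\lambda$ and $\lambda<1$, then \eqref{gamma} gives $0<p-Q<(m-2)\lambda<m-2$, which is impossible. So (i) applies to every $\alpha$. Let $\alpha_0\in[m,\alpha_*]$ be the right-hand side of \eqref{formula}; it is the solution of $m+\gamma(\alpha_0)=\Dim_\Heis(E*\V)$.

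By (ii), the supremum is at least $\alpha$ for every $\alpha\in(m,\alpha_0)$. It is also at least $m$, as the map $a*x\mapsto x$ shows. Conversely, (i) rules out $E\subseteq E_\alpha(f)$ for $\alpha\in(\alpha_0,\alpha_*]$, and $E_{\alpha_*}(f)$ is empty by Theorem \ref{main}(i). Hence the supremum is $\alpha_0$.
\end{proof}

\subsection{Thin sets of large packing dimension}

\begin{lemma}\label{blocks}
Let $0<s<w+1$. For a sequence of $\delta\to0$ there are Euclidean $c\delta$-separated sets $A_\delta$, contained in a fixed bounded subset of $\V^\perp$, such that
\[
\#A_\delta\gtrsim\delta^{-\beta(s)}\qquad\text{and}\qquad N(A_\delta*x,r)\le C_Lr^{-s}\quad\text{for }|x|\le L,\ 0<r\le1 .
\]
\end{lemma}

\begin{proof}
For $z\in[0,1)^k$, let $z_l$ be the lower corner of the dyadic cube of side $2^{-l}$ that contains $z$. Put
\[
\Gamma(z)=\lim_{l\to\infty}(0,z_1-z_0,0)*\cdots*(0,z_l-z_{l-1},0).
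\]
Then $\Gamma(z)$ has the form $(0,z,t(z))$, and it commutes with $\V$. By the triangle inequality, $\Gamma$ maps each dyadic cube of side $2^{-l}$ into a Kor\'anyi ball of radius $\sqrt k\,2^{-l}$. If $k=0$, we interpret $\Gamma$ as the identity element.

Let $r_0=2^{-j}$ and $\delta=r_0^\kappa$, where $\kappa$ is given by \eqref{kappa} with $s$ in place of $\gamma$. Thus $\delta^{-\beta(s)}=(r_0/\delta)^kr_0^{-s}$. For $\rho\ge\delta$, let
\[
\Lambda_\rho=\{(y,0,t):(y,t)\in(\delta\Z\cap[0,\rho))^{m+1}\}.
\]

\emph{Case 1: $s\le k$.} Take a compact Ahlfors $s$-regular set $S\subseteq[0,1)^k$, and let $A_\delta$ be the image under $\Gamma$ of a maximal $\delta$-separated subset of $S$. Then $\#A_\delta\gtrsim\delta^{-s}$, and $N(A_\delta*x,r)=N(x*A_\delta,r)=N(A_\delta,r)\lesssim r^{-s}$.

\emph{Case 2: $s\ge\max\{k,1\}$.} Take a compact Euclidean $(s-1)$-regular set $S\subseteq\V^\perp$, a single point if $s=1$. Let $S_0$ be a maximal $C_1r_0$-separated subset of $S$, and put
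\[
\Gamma_0=\Gamma\bigl((\delta\Z\cap[0,r_0))^k\bigr),\qquad A_\delta=S_0*\Lambda_{r_0}*\Gamma_0 .
\]
The set $\Lambda_{r_0}*\Gamma_0$ consists of the points $(y,z,t+t(z))$. It is $\delta$-separated and lies within Euclidean distance $Cr_0$ of $0$. So $A_\delta$ is $c\delta$-separated if $C_1$ is large. The cardinalities of the three factors are comparable to $r_0^{1-s}$, to $(r_0/\delta)^{m+1}=r_0^{-1}$, and to $(r_0/\delta)^k$. Hence $\#A_\delta\gtrsim\delta^{-\beta(s)}$.

For $r\ge r_0$, the set $A_\delta$ is covered by $\lesssim r^{1-s}$ Euclidean balls of radius $r$. By \eqref{euclball}, $N(A_\delta*x,r)\lesssim r^{-s}$. For $r\le r_0$, note that $A_\delta*x=(S_0*\Lambda_{r_0}*x)*\Gamma_0$ is a union of $\lesssim r_0^{-s}$ left translates of $\Gamma_0$. Therefore $N(A_\delta*x,r)\lesssim r_0^{-s}(r_0/r)^k\le r^{-s}$.

\emph{Case 3: $k=0$ and $s<1$.} Let $\rho=r_0^{2-s}\le r_0$ and $A_\delta=\Lambda_\rho$. Its cardinality is comparable to $(\rho/\delta)^{m+1}=r_0^{-s}$. This gives the lower bound on $\#A_\delta$, and also the covering bound for $r\le r_0$. For $r\ge r_0$, \eqref{euclball} gives $N(A_\delta*x,r)\lesssim1+r_0^{2-s}/r^2\lesssim r^{-s}$.
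\end{proof}

\begin{proposition}\label{product}
For each $s\in(0,w+1)$ there is a compact $s$-thin set $F\subseteq\V^\perp$ with $\Dim_\R F\ge\beta(s)$.
\end{proposition}

\begin{proof}
We choose radii $\rho_i$ and finite sets $A_i$ inductively, starting from $\rho_1=1$. Given $\rho_i$, cover the bounded set of Lemma \ref{blocks} by finitely many Kor\'anyi balls of radius $\rho_i/2$. For a small enough $\delta_i\le1/i$, one of these balls contains at least $\delta_i^{-\beta(s)+1/i}$ points of $A_{\delta_i}$. Left translate these points so that one of them becomes $0$, and call the result $A_i$. Then $A_i$ is $c\delta_i$-separated, $\|a\|\le\rho_i$ on $A_i$, and $N(A_i*x,r)\le C_Lr^{-s}$ for $|x|\le L$. Next choose $\rho_{i+1}\le\rho_i/2$ so small that $\#A_1\cdots\#A_i\le\rho_{i+1}^{-1/(i+1)}$. The set
\begin{equation}\label{F}
F=\{a_1*a_2*\cdots:a_i\in A_i\}
\end{equation}
is compact. Every nonempty relatively open subset of $F$ contains a left translate $a_1*\cdots*a_l*A_i$ for all large $i$, and so has upper box dimension at least $\beta(s)$. Thus $\Dim_\R F\ge\beta(s)$.

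Let $|x|\le L$ and $\rho_{i+1}\le r^2\le\rho_i$. A tail $b=a_{i+1}*a_{i+2}*\cdots$ has $\|b\|\le2\rho_{i+1}$. By \eqref{tilt}, $d_\Heis(x,b*x)\lesssim\|b\|^{1/2}\lesssim r$. So $F*x$ lies within distance $Cr$ of $A_1*\cdots*A_i*x$, and
\[
N(F*x,r)\lesssim\#A_1\cdots\#A_{i-1}\,r^{-s}\le r^{-s-2/i}.
\]
Since $i\to\infty$ as $r\to0$, the set $F$ is $s$-thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Enumerate the rational pairs $(\alpha_i,s_i)$ with $m<\alpha_i<\alpha_*$ and $0<s_i<\gamma(\alpha_i)$. Apply Lemma \ref{patch} to the $s_i$-thin sets $F_i$ from Proposition \ref{product}. For $\alpha\in(m,\alpha_*)$, the set $\{a:\dim f(a*\V)\ge\alpha\}$ contains every $F_i$ with $\alpha_i\ge\alpha$. Its packing dimension is therefore at least $\sup\{\beta(s_i):\alpha_i\ge\alpha\}=\beta(\gamma(\alpha))$.
\end{proof}

\subsection{Two further examples}

\begin{proof}[Proof of Theorem \ref{sharp}(ii) and of the last assertion of Theorem \ref{char}]
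In both statements $m\ge3$. Let $0<s<\min\{1,\gamma-\lambda\}$, let $S\subseteq[0,1]$ be compact and $s$-regular, and put
\[
F=\{((u,0,\dots,0),0,4u):u\in S\}\subseteq\V^\perp .
\]
Let $W$ be a unit ball in the hyperplane $\{x_1=1\}$ of $\V$. By \eqref{tilt}, $F*x$ is isometric to $S$ for every $x\in W$. Since $(m-1)\lambda-(p-Q)=\gamma-\lambda$, Proposition \ref{map} provides $f$ with $F\subseteq E_\alpha(f)$. As $\dim_\R F=s$, this proves Theorem \ref{sharp}(ii).

Now let $Q<p<2n+m$. Choose $\alpha$ so that $\lambda$ is slightly larger than $(p-Q)/(m-2)<1$. Then $\gamma>2\lambda$ and $\gamma-\lambda<1$. In particular $0<\gamma<2$, so $\alpha\in(m,\alpha_*)$. Take $s\in(\gamma/2,\gamma-\lambda)$ above. Kor\'anyi distances in $F$ are comparable to $|u-u'|^{1/2}$, so $\dim_\Heis F=2s>\gamma$. By the two parts of Lemma \ref{thin}, $\Dim_\Heis(F*\V)\ge m+2s>m+\gamma$. For $E=F$, the right-hand side of \eqref{formula} is thus less than $\alpha$, while the left-hand side is at least $\alpha$.
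\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
We build $F$ as in \eqref{F}, taking $A_\delta$ to be the full $\delta$-grid in the unit cube of $\V^\perp$ and $w$ in place of $\beta(s)$. As before $\Dim_\R F=w$, however quickly the radii $\rho_i$ decrease.

Let $v_1,\dots,v_J$ be the vertices of $[0,1]^Q$, and let $e_1,\dots,e_J$ be distinct points in the unit ball of $\V$. For a word $\bu$ put $x_\bu=\sum_l\rho_le_{u_l}$. Suppose that $\rho_i$ and $A_i$ have been chosen for $i\le l$, and that the points $x_\bu$ with $|\bu|=l$ are distinct. Consider the finitely many points $a_1*\cdots*a_l*x_\bu$.

Points have zero $Q$-capacity, as truncations of $\log\log(1/\|\xi\|)$ show. So there is a Lipschitz map $f_l\colon\Heis^n\to[0,2^{-l}]^Q$ with these properties: it is supported within distance $1$ of the given points, it has an upper gradient of $L^Q$ norm at most $2^{-l}$, and it equals $2^{-l}v_{u_l}$ in a neighborhood of each $a_1*\cdots*a_l*x_\bu$. Choose $\rho_{l+1}$ so small that $a_1*\cdots*a_l*b*(x_\bu+x)$ stays in this neighborhood whenever $\|b\|,|x|\le2\rho_{l+1}$, and so that the points $x_\bu$ with $|\bu|=l+1$ are distinct.

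The map $f=\sum_lf_l$ is continuous, compactly supported and in $W^{1,Q}$. For $a\in F$ and any infinite word $\bu$ we have $f(a*x_\bu)=\sum_l2^{-l}v_{u_l}$. These sums fill $[0,1]^Q$.
\end{proof}

\section{Questions}\label{questions}

\begin{question}
For residual $\alpha$, is the optimal bound for $\Dim_\R E_\alpha(f)$ equal to $\max\{\beta(\gamma),\gamma-\lambda\}$? Our upper bound only counts pairs of cosets. Improving it to this value seems to require an incidence estimate of Szemer\'edi--Trotter type.
\end{question}

\begin{question}
What replaces \eqref{formula} when $2n+2<p<2n+m$? The example in Section \ref{examples} shows that the answer must involve lower-dimensional subsets of the cosets.
\end{question}

\begin{question}
Can a quasiconformal self-map of $\Heis^n$ attain the exponent in Theorem \ref{main}(i), or come arbitrarily close to it?
\end{question}

\end{document}
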